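\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem \ref{thm:main}}
\newtheorem*{thmB}{Theorem \ref{thm:quadratic}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CDach}{\widehat{\mathbb{C}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\post}{\operatorname{post}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{Unmating iterates of bicritical rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rational map is bicritical if it has exactly two critical points. We
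determine which postcritically finite bicritical maps of degree at least
three have an iterate that is a mating of two polynomials. All of them do,
unless both critical points are attracted to the same cycle and a parity
condition fails. In degree two we obtain such an iterate for every map with
two critical cycles, one of which has length at most three. This includes
Wittner's example of a map that is not itself a mating. When the Fatou set is
non-empty, an equator is found by repeatedly pulling back any curve that
separates the critical orbits.
\end{abstract}

\maketitle

\section{Introduction}

The mating construction of Douady and Hubbard glues two polynomials along
their Julia sets, and the result is often a rational map. It is a basic problem
to decide which rational maps are obtained in this way, see \cite{Questions}
and \cite{MeUnmating}.

Meyer proved that a postcritically finite rational map whose Julia set is the
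whole sphere always has an iterate that is a mating
\cite{MePeano,MeQuotients}. For hyperbolic maps the known results point in the
other direction. If such a map has three postcritical points and is not a
polynomial, then no iterate is a mating \cite[Theorem 4.8]{MeUnmating}. Wittner
\cite{Wittner} found a quadratic map with two superattracting cycles that is
not a mating. Meyer's construction rests on the freedom to reconnect a curve at
critical points in the Julia set, and a hyperbolic map leaves no such freedom.

Here we show that Meyer's theorem nevertheless extends to maps with Fatou
components, provided there are only two critical points. Such maps are called
\emph{bicritical}, see \cite{MiBicritical}. Let $v_1,v_2$ be the critical values
of a postcritically finite bicritical map $f$. If their orbits end in the same
cycle, of length $p$, then there is a unique $s\in\Z/p\Z$ with
\[
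 f^n(v_2)=f^{n+s}(v_1)\quad\text{for all large } n .
\]
We call $s$ the \emph{phase difference} of $f$.

\begin{thmA}
Let $f$ be a postcritically finite bicritical rational map of degree $d\geq3$.
If both critical orbits end in the same superattracting cycle, of length $p$,
and the phase difference has odd order in $\Z/p\Z$, then no iterate of $f$
arises as a mating. In every other case some iterate of $f$ arises as a mating.
\end{thmA}

So the answer depends only on how $f$ acts on the finite set $\post(f)$, and not
on the isotopy class of $f$. In particular every such map with two
superattracting cycles has an iterate that is a mating. In degree two our result
is partial, and the general quadratic case is left open.

\begin{thmB}
Let $f$ be a quadratic rational map whose critical points lie on two different
cycles, one of which has length at most $3$. Then some iterate of $f$ arises as
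a mating.
\end{thmB}

This applies to Wittner's map, whose cycles have lengths $3$ and $4$.

\smallskip
When the Fatou set is non-empty, the proof gives a procedure to find the mating.
Draw any Jordan curve that separates $f^n(v_1)$ from $f^n(v_2)$ for all
$n\geq0$. All its iterated preimages are again Jordan curves. We prove that
their isotopy classes rel.\ $\post(f)$ eventually repeat, and a class that
repeats is an \emph{equator} of an iterate. We also show that the iterates of
$f$ have only finitely many equators altogether (Theorem~\ref{thm:finite}).

Statements of this kind are the subject of Pilgrim's finite global curve
attractor conjecture, see \cite{Pilgrim}. That conjecture has been established
for polynomials \cite{BLMW,WZ}, for critically fixed maps \cite{Hlushchanka},
for certain gluings of polynomials \cite{Wu}, and for non-Latt\`es maps with
four postcritical points \cite{BDP}. Thus for $\#\post(f)=4$
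Theorem~\ref{thm:finite} is contained in the work of Bartholdi, Dudko and
Pilgrim \cite{BDP}, where moduli space is a Riemann surface. In our theorems the
number of postcritical points is arbitrary.

The plan of our proof is taken from \cite{BDP}. A long curve either gets shorter
under pullback, or it is built from boundedly many large twists, and consecutive
twists can be estimated in pairs. We carry this out on flat surfaces.
Kahn and Park \cite{KP} study the pullback of curves by means of measured
foliations, and they use probability measures to record the absence of an
attractor. We use an invariant measure for a similar purpose. Other ideas that
we borrow are credited where they appear.

\smallskip
In Section~\ref{sec:equators} we recall matings and equators, and reduce the
problem to one about curves. Section~\ref{sec:poles} contains the counting
argument in which the assumption on the degree is used. In
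Section~\ref{sec:multicurves} we define two quantities that do not increase under
pullback. Section~\ref{sec:flat} associates a flat sphere to each curve, and
divides families of long curves into \emph{wild} and \emph{tame} ones. These are
treated in Sections~\ref{sec:wild} and~\ref{sec:tame}. The theorems are proved in
Section~\ref{sec:unmating}, and Section~\ref{sec:open} lists open questions.

\subsection{Notation}
Throughout, $f$ is a postcritically finite rational map of degree $d\geq2$, and
$P=\post(f)$, $k=\#P$. For an iterate we write $F=f^n$ and $D=d^n$. A
\emph{curve} is a Jordan curve in $\CDach\setminus P$, or its isotopy class
rel.\ $P$. It is \emph{essential} if each side contains at least two points of
$P$. The geometric intersection number in $\CDach\setminus P$ is
$i(\cdot,\cdot)$. We use the bigon criterion and Dehn twists as in \cite{FM}.
Constants $c$ depend only on $f$, constants $c_n$ depend also on $n$, and both
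may change from line to line.

\section{Matings and equators}\label{sec:equators}

Take two monic postcritically finite polynomials of the same degree. Glue their
filled Julia sets by identifying, for every $t$, the landing point of the
external ray of angle $t$ of the first with that of angle $-t$ of the second.
The induced map is their \emph{topological mating}. A rational map \emph{arises
as a mating} if it is topologically conjugate to such a map.

Gluing the two planes along their circles at infinity instead gives a branched
covering of the sphere, the \emph{formal mating}. In this sphere the two rays of
angles $t$ and $-t$, with their landing points, form an arc, called an
\emph{extended ray}. Two points are \emph{ray-equivalent} if they are equal or
joined by finitely many extended rays.

An \emph{equator} of $f$ is a curve $\gamma$ such that $f^{-1}(\gamma)$ is a
single curve and, with the orientation lifted from $\gamma$, is isotopic to
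$\gamma$ as an oriented curve. We will use the following known results.

\begin{theorem}\label{thm:known}
Let $f$ be a postcritically finite rational map.
\begin{enumerate}
\item If the Julia set of $f$ is $\CDach$, every sufficiently high iterate of $f$
arises as a mating \cite[Theorem 1.1]{MeQuotients}.
\item If $f$ is hyperbolic and arises as a mating, it has an equator
\cite[Theorem 4.2]{MeUnmating}.
\item If $f$ has an equator, it is Thurston equivalent to a formal mating
\cite{Wittner}, \cite[Theorem 4.7]{MeUnmating}.
\item Let $f$ be Thurston equivalent to a formal mating $G$. If no two distinct
critical or postcritical points of $G$ are ray-equivalent, then $f$ is
topologically conjugate to the corresponding topological mating
\cite[Theorem 1.7]{Shishikura}.
\end{enumerate}
\end{theorem}

Shishikura states (4) for the ``degenerate mating'', which is $G$ itself under
our hypothesis.

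We also use that $f$ is subhyperbolic \cite[\S19]{MiBook}. The preimages under
$f^n$ of small disks that stay away from the superattracting cycles have
components whose diameters tend to $0$ uniformly. If
$K\subset\CDach\setminus P$ is compact, there is $\lambda>1$ such that
\begin{equation}\label{eq:expansion}
 \operatorname{length}(\tilde\alpha)\leq
 c\lambda^{-n}\operatorname{length}(\alpha)
\end{equation}
in the spherical metric, for every path $\alpha$ in $K$ and every lift
$\tilde\alpha$ by $f^n$. Here $c$ and $\lambda$ depend on $K$ as well. If $f$ has
a periodic critical point, then almost every orbit converges to a
superattracting cycle \cite[Theorem 3.9]{McRenorm}, and so
\begin{equation}\label{eq:area}
 \area(f^{-n}(K))\to0 .
\end{equation}

The next statement is asked for in the last section of \cite{MeUnmating}. It
follows quickly from Shishikura's theorem.

\begin{prop}\label{prop:equator}
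A postcritically finite rational map with an equator arises as a mating.
\end{prop}

\begin{proof}
Let $G$ be a formal mating equivalent to $f$. Lifting the equivalence gives
homeomorphisms $h_n$ with $f\circ h_{n+1}=h_n\circ G$, such that $h_n=h_1$ on
$G^{-1}(\post(G))$ for $n\geq1$.

The extended rays form an equicontinuous family of arcs that stay away from the
critical cycles of $G$. So their images under $h_0$ can be cut into a bounded
number of small arcs, away from the superattracting cycles of $f$. If $R$ is an
extended ray, $f^n$ maps $h_n(R)$ homeomorphically to $h_0(G^n(R))$. Hence the
diameter of $h_n(R)$ tends to $0$. Ray-equivalent points
$x,y\in G^{-1}(\post(G))$ therefore satisfy $h_1(x)=h_1(y)$, that is, $x=y$. Now
Theorem~\ref{thm:known}(4) applies.
\end{proof}

From now on $f$ is bicritical, with critical values $v_1,v_2$. Up to M\"obius
changes of coordinates in domain and range it is $z\mapsto z^d$. Let $\EC$ be the
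set of isotopy classes of curves $\gamma$ such that $f^{-n}(\gamma)$ is connected
for all $n$. It contains all equators of all iterates of $f$, and it carries the
pullback map
\[
 \sigma\colon\EC\to\EC,\qquad \sigma(\gamma)=f^{-1}(\gamma).
\]

\begin{lemma}\label{lem:nonempty}
A curve belongs to $\EC$ if and only if it separates $f^n(v_1)$ from $f^n(v_2)$
for all $n\geq0$. The set $\EC$ is non-empty if and only if the two critical
orbits are disjoint or the phase difference has even order.
\end{lemma}

\begin{proof}
The set $f^{-1}(\gamma)$ is connected exactly when $\gamma$ separates $v_1$ from
$v_2$. In that case $f$ maps its two sides to the two sides of $\gamma$. So it
separates $x,y\in P$ if and only if $\gamma$ separates $f(x),f(y)$. The first
claim follows by induction.

Every partition of $P$ into two sets is realized by a curve. Thus
$\EC\neq\emptyset$ if and only if $P$ can be colored black and white so that
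$f^n(v_1)$ and $f^n(v_2)$ always have different colors. For disjoint orbits this
is clearly possible. Otherwise there is $\varphi\colon P\to\Z/p\Z$ with
$\varphi\circ f=\varphi+1$. It is bijective on the cycle, and
$\varphi(v_2)-\varphi(v_1)=s$. A coloring as required gives a coloring of
$\Z/p\Z$ that is reversed by adding $s$. Conversely, such a coloring can be
pulled back to $P$ by $\varphi$. It exists exactly when $s$ has even order.
\end{proof}

It remains to find periodic points of $\sigma$. We do this under the following
assumption.
\begin{itemize}
\item[$(*)$] The map $f$ is bicritical and has a periodic critical point. If
$d=2$, then the critical points lie on two different cycles, and the cycle of
$v_1$ has length at most $3$.
\end{itemize}
In Sections~\ref{sec:poles}--\ref{sec:tame} we assume $(*)$ and $k\geq4$.

\section{Counting poles}\label{sec:poles}

The following definition retains from a quadratic differential only its cone
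angles. Counting the poles of pulled back differentials goes back to the proof of
Thurston's theorem in \cite{DH}.

\begin{definition}
A \emph{region} is a compact connected subsurface $Z\subset\CDach\setminus P$
together with an integer $\ord(H)\geq1$ for each \emph{hole} $H$ (component of
$\CDach\setminus Z$), such that
\[
 \sum_H\,(2-\ord(H))=4 .
\]
A hole of order $1$ is a \emph{pole}. The region is \emph{full} if every pole
contains a point of $P$.
\end{definition}

A region has at least four poles, and a full one has at most $k$. The defining
identity says that $\sum\ord(H)=-2\chi(Z)$. Hence each component of $F^{-1}(Z)$
is again a region, if a hole whose boundary covers $\partial H$ with degree $e$
is given the order $e\cdot\ord(H)$.

\begin{lemma}\label{lem:poles}
There is a constant $M=M(f)$ such that, for every region $Z$ and every $n$, the
degrees of $f^n$ on the full components of $f^{-n}(Z)$ add up to at most $M$.
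\end{lemma}

\begin{proof}
Each full component has three points of $P$ in three different holes. Two
disjoint regions cannot do this for the same three points. So there are at most
$k^3$ full components, and it suffices to bound the degree of one of them, say
$Z_n$. Put $Z_j=f^{n-j}(Z_n)$. The step from $Z_{j}$ to $Z_{j+1}$ is of one of two
kinds.

If $v_1,v_2$ lie in the same hole of $Z_j$, the step has degree $1$. The number
of poles is unchanged, and each of the other holes is replaced by a homeomorphic
preimage.

If $v_1,v_2$ lie in different holes, the step has degree $d$. Each of the other
holes is replaced by $d$ homeomorphic preimages. So $m\geq4$ poles give rise to
at least $d(m-2)\geq m$ poles. The number of poles increases strictly, unless
$d=2$, $m=4$, and $v_1,v_2$ both lie in poles. Call a step of this last type
\emph{neutral}.

Since $Z_n$ is full, at most $k$ steps of degree $d$ are not neutral. This proves
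the lemma for $d\geq3$.

\smallskip
Let $d=2$, and number the neutral steps $1,\dots,l$. All steps between them have
degree $1$. Call a pole \emph{light} if it meets the cycle of $v_1$, and
\emph{dark} otherwise. Since $f$ permutes $P$, preimages of dark poles are dark.
A dark pole does not contain $v_1$, so a step of degree $1$ replaces it by a dark
pole.

Right after a neutral step, the critical point in the cycle of $v_1$ lies in a
hole of order $2$. Since this cycle has at most three points, at most two poles
are light, and this remains true up to the next neutral step.

Consider the four poles just before the $j$-th neutral step, where $2\leq j<l$.
The one containing $v_1$ is light. One of the two poles without a critical value
is light too. Otherwise all poles would be dark after this step, and no further
neutral step could occur. So there are exactly two dark poles: the one containing
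$v_2$, and a pole $H_j$ without a critical value. If $j+1<l$, the two preimages of
$H_j$ give rise to the two dark poles before the next neutral step. One of these
contains $v_2$ and the other is $H_{j+1}$. As $f$ is injective on $P$,
\[
 \#(P\cap H_{j+1})\leq\#(P\cap H_j)-1 .
\]
Hence $l\leq k+3$.
\end{proof}

\section{Weighted multicurves}\label{sec:multicurves}

A \emph{weighted multicurve} is a sum $w=\sum x_\alpha\alpha$ of disjoint,
pairwise non-isotopic, essential curves with weights $x_\alpha>0$. We put
$|w|=\sum x_\alpha$. Inequalities between weighted multicurves are meant
coefficientwise. Thurston's linear map is
\[
 F^*w=\sum_\alpha\ \sum_{\tilde\alpha\subset F^{-1}(\alpha)}
 \frac{x_\alpha}{\deg\tilde\alpha}\,\tilde\alpha .
\]
Here $\deg\tilde\alpha$ is the degree of $F\colon\tilde\alpha\to\alpha$,
inessential curves are dropped, and isotopic ones are collected. Define
\[
 E(w)=\sup_{n\geq0}|(f^n)^*w| .
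\]

\begin{lemma}\label{lem:E}
$E(w)$ is finite, $E(F^*w)\leq E(w)$, and $E((f^n)^*w)\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
It suffices to show $|(f^n)^*\alpha|\to0$ for one curve $\alpha$. Let $A$ be an
annulus around $\alpha$ with compact closure in $\CDach\setminus P$. The component
$\tilde A$ of $f^{-n}(A)$ around $\tilde\alpha$ has modulus
$\operatorname{mod}(A)/\deg\tilde\alpha$. Essential curves have spherical length
bounded below, so $\operatorname{mod}(\tilde A)\leq c\area(\tilde A)$ when
$\tilde\alpha$ is essential. Summing and using \eqref{eq:area} gives the claim.
\end{proof}

For two weighted multicurves $w=\sum x_\alpha\alpha$ and $u=\sum y_\beta\beta$ let
\[
 \Theta(w,u)=\Big\|\big(\sqrt{x_\alpha}\;i(\alpha,\beta)\,
 \sqrt{y_\beta}\big)_{\alpha,\beta}\Big\|^2 ,
\]
with the Euclidean operator norm. This is the eigenvalue in Thurston's
construction of a flat surface from two multicurves \cite{Thurston}. Both $E$ and
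$\Theta$ are monotone and homogeneous of degree one in each argument.

\begin{lemma}\label{lem:Theta}
We have $\Theta(F^*w,F^*u)\leq\Theta(w,u)$. The inequality is strict if
$\Theta(w,u)>0$ and $|F^*w|<\min_\alpha x_\alpha/M$.
\end{lemma}

\begin{proof}
Put the curves of $w$ and $u$ in minimal position. Let $\Gamma$ be a component of
their union that contains a crossing, and let $\nu\leq\Theta(w,u)^{1/2}$ be the
norm of the corresponding block of the matrix. By the Perron--Frobenius theorem,
$\nu$ is characterized by the existence of positive numbers $\xi_\alpha,\eta_\beta$,
indexed by the curves in $\Gamma$, with
\[
 \sum_\beta\#(\alpha\cap\beta)\,y_\beta\eta_\beta=\nu\xi_\alpha,\qquad
 \sum_\alpha\#(\alpha\cap\beta)\,x_\alpha\xi_\alpha=\nu\eta_\beta .
\]
Let $\tilde\Gamma$ be a component of $F^{-1}(\Gamma)$. Give its curves the weights
$x_\alpha/\deg\tilde\alpha$ and $y_\beta/\deg\tilde\beta$. Then the numbers
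$\xi_\alpha\deg\tilde\alpha$ and $\eta_\beta\deg\tilde\beta$ solve the corresponding
equations on $\tilde\Gamma$. So the matrix of $\tilde\Gamma$, formed with the actual
numbers of crossings, has norm $\nu$.

Now replace $\#(\tilde\alpha\cap\tilde\beta)$ by $i(\tilde\alpha,\tilde\beta)$. This
does not increase the norm. Dropping inessential curves and collecting isotopic
ones then leaves the norm unchanged. This proves the inequality.

Suppose that equality holds and $\Theta(w,u)>0$. Lowering an entry of an
irreducible non-negative matrix lowers its leading eigenvalue. So for some
$\tilde\Gamma$ no entry was lowered. All curves in this $\tilde\Gamma$ are essential,
and every complementary bigon contains a point of $P$.

Let $Z$ be a thin neighborhood of $\Gamma$, and let the order of a hole be half its
number of corners. The orders add up to twice the number of crossings, which is
$-2\chi(Z)$, so $Z$ is a region. The poles of the component of $F^{-1}(Z)$ around
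$\tilde\Gamma$ are the bigons, so this component is full. By Lemma~\ref{lem:poles}
the curves in $\tilde\Gamma$ have degree at most $M$. Hence
$|F^*w|\geq\min x_\alpha/M$.
\end{proof}

\section{The flat sphere of a curve}\label{sec:flat}

\subsection{Words}
Fix a piecewise analytic Jordan curve $\CC\supset P$. The points of $P$ cut it into
$k$ closed \emph{edges}, and it bounds a white and a black \emph{tile}. A path in
$\CDach\setminus P$ has a \emph{word}, whose letters record the edges it crosses
and the directions in which it does so. An endpoint on $\CC$ is counted as lying in
the white tile. The reduced word depends only on the homotopy class of the path
$\alpha$ with fixed endpoints. Its length $|\alpha|$ is subadditive under
concatenation. Since $\CC\cup F^{-1}(\CC)$ is a finite graph, every lift
$\tilde\alpha$ by $F$ satisfies
\begin{equation}\label{eq:lift}
 |\tilde\alpha|\leq c_n(|\alpha|+1).
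\end{equation}

A curve $\gamma$ in minimal position with $\CC$ has a cyclically reduced word. We
denote its length by $N(\gamma)$. Only finitely many curves have a given length.

Let $\gamma$ be essential, and let $e,e'$ be edges with a common endpoint. In either
tile, an arc of $\gamma$ from $e$ to $e'$ joins the $j$-th crossing on $e$ to the
$j$-th crossing on $e'$ for some $j$, counted from that endpoint. So $\gamma$ cannot
cross $e,e',e$ in succession, since it would close up around one point of $P$. As
$k\geq4$, we conclude:
\begin{equation}\label{eq:three}
 \text{any three consecutive letters of $\gamma$ involve two disjoint edges.}
\end{equation}

\subsection{Cylinders}
Let $\gamma$ be essential and $N=N(\gamma)$. The cell decomposition dual to the graph
$\CC\cup\gamma$ consists of $N$ quadrilaterals. Make each a unit square, with
horizontal midline on $\CC$ and vertical midline on $\gamma$. This turns $\CDach$ into
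a flat surface $S=S(\gamma)$ of area $N$, given by a quadratic differential. A face
of $\CC\cup\gamma$ with $2j$ corners contains a point of cone angle $j\pi$.

Let $\Sigma$ consist of $P$ and the points with $j\neq2$. A face with $j=1$ has a point
of $P$ on its boundary. Thus each point of angle $\pi$ is joined to $P$ by a path of
length at most $1$ that misses $\gamma$. There are at most $2k$ such points, and
Gauss--Bonnet gives $\#\Sigma\leq5k$. A horizontal segment in $S\setminus\Sigma$
either lies in $\CC$ or misses it, so its word is empty.

A \emph{cylinder} $C$ is a maximal open annulus in $S\setminus\Sigma$ swept out by
parallel closed geodesics that are neither horizontal nor vertical. Let $\delta_C$ be
the middle geodesic, and suppose that it crosses $\gamma$ in $a=a_C$ points and $\CC$ in
$b=b_C$ points. Its horizontal length is $a$ and its vertical length is $b$. The
\emph{twist} of $C$ is
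\[
 t_C=\frac{\area(C)}{a_Cb_C}.
\]
The set $\gamma\cap C$ consists of $a$ \emph{passes}, each of length $t_Cb$. Two points
at distance $b$ on a pass are joined by a horizontal segment in $C$. Hence, if
$t_C\geq3$, the word of a pass is periodic, its period is the word of $\delta_C$, and
$N(\delta_C)=b$. Conversely, periodic subwords come from cylinders.

\begin{lemma}\label{lem:run}
Suppose an arc of $\gamma$ has a word of length $R$ with period $p$, where $R>3p$. After
removing $p$ letters at each end, the arc lies in a cylinder with $b\leq p$ and
$a\leq N/(R-2p-1)$.
\end{lemma}

\begin{proof}
The subarcs through the first and through the last $R-p$ crossings have the same word.
So they are the vertical sides of a flat rectangle immersed in $S\setminus\Sigma$. The
middle part of the arc lies on both sides, at heights that differ by $p$. The segments
in the rectangle joining corresponding points are parallel closed geodesics of vertical
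length $p$. They lie in one cylinder, which has $b\leq p$, area at most $N$, and passes
of length at least $R-2p-1$.
\end{proof}

\subsection{Families of long curves}
To avoid repeated passage to subsequences we use ultrafilters. A \emph{family} consists
of essential curves $\gamma$ indexed by a countable set, and an ultrafilter $\omega$ on
this set along which $N\to\infty$. Objects depend on the index, which is suppressed.
Limits are taken along $\omega$, and statements are asserted for a set of indices
belonging to $\omega$. In particular a bounded integer is constant. We write
$x\lesssim y$ if $\lim x/y<\infty$, we write $x\ll y$ or $x=o(y)$ if $\lim x/y=0$, and
$x\asymp y$ if $x\lesssim y\lesssim x$.

A \emph{scale} is a quantity $T$ with $1\lesssim T\lesssim N$. Two scales are in the same
\emph{class} if $T\asymp T'$. Let $S_T$ be obtained from $S$ by multiplying horizontal
lengths by $T/N$ and vertical lengths by $1/T$. It has area $1$. Let $r(T)$ be the largest
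radius of a Euclidean disk embedded in $S_T\setminus\Sigma$. The scale is \emph{thick} if
$\lim r(T)>0$. This depends only on its class.

A cylinder is \emph{big} if $\area(C)\asymp N$ and $t_C\to\infty$. Its \emph{relative area}
is $\lim\area(C)/N$. Its circumference in $S_T$ is $((aT/N)^2+(b/T)^2)^{1/2}$. We say that
$C$ is \emph{long at} $T$ if this tends to $0$, that is, if
\[
 b_C\ll T\ll N/a_C .
\]
The scales $b_C$ and $N/a_C$ are the \emph{ends} of $C$, and their ratio is $\asymp t_C$.
At either end the circumference tends to $1$, so there $\lim r$ is at least half the
relative area of $C$. In particular the ends are thick.

\begin{lemma}\label{lem:big}
Let $C\neq C^*$ be big cylinders.
\begin{enumerate}
\item $i(\gamma,\delta_C)=a_C$. The curves $\delta_C,\delta_{C^*}$ are essential and not
isotopic.
\item If $C$ and $C^*$ overlap, then $i(\delta_C,\delta_{C^*})>0$, and they are not long
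at a common scale. So at most $k$ big cylinders are long at any given scale.
\item If $C$ and $C^*$ have an end in the same class, then $i(\delta_C,\delta_{C^*})$ is
bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
The distance from $\delta_C$ to $\Sigma$ in $S$ is at least $t_C/3\to\infty$. So none of
$\gamma,\delta_C,\delta_{C^*}$ meets the short paths that join the points of angle $\pi$
to $P$. By Gauss--Bonnet, a bigon between two of these geodesics contains a point of angle
$\pi$, and hence a point of $P$. Thus they are in minimal position. This gives
$i(\gamma,\delta_C)=a_C>0$, so $\delta_C$ is essential. If $\delta_C$ and $\delta_{C^*}$ were
isotopic, they would bound an annulus without points of $P$. It would contain no point of
angle $\pi$, hence by Gauss--Bonnet no point of $\Sigma$, and so $C=C^*$. This proves (1).

Distinct overlapping cylinders have different directions, so a closed geodesic of one that
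enters the other traverses it. Hence $\delta_C$ and $\delta_{C^*}$ cross. This is impossible
if both cylinders are long at $T$, because in $S_T$ the circumferences tend to $0$ and the
heights to $\infty$. At a common end, circumferences and heights are all $\asymp1$, which
bounds the number of traversals. This proves (2) and (3).
\end{proof}

The next lemma is the usual description of degenerating quadratic differentials, see
\cite{Rafi} and \cite[\S4]{EKZ}. On the sphere the proof is short.

\begin{lemma}\label{lem:limit}
For each scale $T$ there are finitely many \emph{pieces} $Y$ with the following properties.
Each is a finitely punctured sphere with a nowhere vanishing holomorphic quadratic
differential of finite area. Every compact part of their disjoint union embeds in
$S_T\setminus\Sigma$, in such a way that the differentials converge uniformly. The areas of
the pieces and the relative areas of the big cylinders that are long at $T$ add up to $1$.
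If $T$ is not thick, there are no pieces.
\end{lemma}

\begin{proof}
Write $S_T$ as a Riemann sphere with a rational differential $q$ of area $1$, whose zeros
and poles lie in $\Sigma$. The marked spheres $(S_T,\Sigma)$ converge to a tree of spheres
in the Deligne--Mumford compactification. In the coordinate of one of these spheres, $q$ is
a scalar times a differential with a non-zero limit, whose zeros and poles are at the nodes
and marked points. The scalar is bounded since the area is. The spheres on which it does not
tend to $0$ give the pieces.

The remaining area lies in the middle of the necks. On a neck, $|q|$ is uniformly comparable
to a constant multiple of $|z|^m|dz|^2$ for an integer $m$. If $m\neq-2$, the area of the neck
is concentrated near one end, so none remains in the middle. If $m=-2$, the neck lies, up to
area $o(1)$, in a flat cylinder whose circumference tends to $0$. Horizontal and vertical
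closed geodesics have length $N$ in $S$, so they do not occur here. This cylinder is
therefore big and long at $T$, or it has area $o(1)$ in $S_T$.
\end{proof}

\begin{definition}
A family is \emph{$\epsilon$-wild} if the number of integers $j$ with $1\leq2^j\leq N$ and
$r(2^j)\geq\epsilon$ tends to $\infty$. It is \emph{tame} if it is not $\epsilon$-wild for any
$\epsilon>0$.
\end{definition}

In the next two sections $\gamma\in\EC$ and $\gamma'=\sigma^n(\gamma)$, with $n$ independent of
the index. Objects that belong to $\gamma'$ carry a prime. By \eqref{eq:lift} we have
$N'\lesssim N$.

\section{Wild families}\label{sec:wild}

\begin{prop}\label{prop:wild}
There are $c$ and $\lambda>1$, depending only on $f$, such that
\[
 \lim N'/N\leq c\,\epsilon^{-2}\lambda^{-n}
\]
whenever the family $\gamma'$ is $\epsilon$-wild.
\end{prop}

Each arc of $\gamma$ has $D$ lifts. We show that, at a suitable scale, all but $M$ of them
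cancel or are periodic. The way in which a density is shown to be constant on a limit piece
follows McMullen's proof of Masur's ergodicity criterion \cite{McFoliations}.

\begin{proof}
We may assume $N'\asymp N$. Represent $\gamma$ in minimal position with $\CC$, inside a fixed
compact set $K\subset\CDach\setminus P$, so that the arcs between consecutive crossings have
spherical length at most $c$. Let $\lambda$ be as in \eqref{eq:expansion}. Let
$\tilde\gamma=F^{-1}(\gamma)$ be the actual preimage. We parametrize it by the flat length
lifted from $S$, so that its total length is $DN$. Its word reduces to that of $\gamma'$.

\smallskip
\emph{Step 1: choice of a scale.} For an integer $T\geq1$ put
\[
 e(T)=\frac1{DN}\sum_{s\in\Z/DN\Z}
 \left(\frac{|\tilde\gamma[s,s+T]|}{T}\right)^2 .
\]
By \eqref{eq:lift}, $e(T)\leq c_n$. Let $x,y$ be the quotients in this formula for two
adjacent arcs of length $T$, and let $z$ be the quotient for their union. Then
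$z\leq(x+y)/2$, and $e(T)-e(2T)$ is the mean of
\begin{equation}\label{eq:defect}
 \Big(\frac{x-y}2\Big)^2+\bigg[\Big(\frac{x+y}2\Big)^2-z^2\bigg]\ \geq0 .
\end{equation}
So $e(2^j)$ is non-increasing. For each $L$, the number of $j$ with
$e(2^{j-L})-e(2^{j+L})>1/L$ is therefore bounded. Since $\gamma'$ is $\epsilon$-wild, a diagonal
choice gives a scale $T=2^j$ with $1\ll T\ll N$ and $r'(T)\geq\epsilon$, such that
\begin{equation}\label{eq:quiet}
 e(2^mT)-e(2^{m+1}T)\to0\qquad\text{for every } m\in\Z .
\end{equation}
Neighboring strands of $\gamma$ have distance $T/N\to0$ in $S_T$. So $\gamma$ equidistributes
with respect to area on the pieces of $S_T$, and the same holds for $\gamma'$ in $S'_T$.

\smallskip
\emph{Step 2: cancellation over the pieces.} Let $Y$ be a piece of $S_T$. Removing small disks
around the punctures and embedding the rest gives a region $Z$, where the order of a hole is
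the cone angle divided by $\pi$. There are finitely many possibilities for the covering
$F^{-1}(Z)\to Z$ and for the set of its holes that meet $P$, so these data are constant. We
obtain connected coverings $\tilde Y\to Y$ of total degree $D$. Call $\tilde Y$ full if the
corresponding region is. By Lemma~\ref{lem:poles} the full ones have total degree at most $M$.

Let $I\subset\tilde Y$ be a compact vertical segment of length $2^m$, $m\in\Z$. Approximate it by
arcs $I_\gamma\subset\tilde\gamma$ and put
\[
 \kappa(I)=\lim\frac{|I_\gamma|}{2^mT}.
\]
By \eqref{eq:lift}, lifts of horizontal segments have reduced words of bounded length, and
extending $I_\gamma$ by a length $\eta T$ changes $|I_\gamma|$ by at most $c_n(\eta T+2)$. Hence
$\kappa(I)$ is well defined, depends continuously on $I$, and is unchanged by small horizontal
translations of $I$.

Let $I,J$ be adjacent vertical segments of length $2^m$. By \eqref{eq:defect}, \eqref{eq:quiet},
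equidistribution and continuity,
\[
 \kappa(I)=\kappa(J)=\kappa(I\cup J).
\]
So $\kappa$ is unchanged by halving a segment, and by small vertical translations through dyadic
distances. By continuity it is unchanged by all small vertical translations. Since $\tilde Y$ is
connected, $\kappa$ is a constant $\kappa(\tilde Y)$.

Suppose that $\tilde Y$ is not full. Then it has a puncture of angle $\pi$ whose hole misses $P$.
Close to this puncture there is a vertical segment $I$ of length $2^m$ that goes around it, and
whose endpoints are joined by a horizontal segment. The resulting loop is null-homotopic in
$\CDach\setminus P$. Thus $\kappa(I)=0$, and so
\begin{equation}\label{eq:zero}
 \kappa(\tilde Y)=0\quad\text{unless $\tilde Y$ is full.}
\end{equation}

\smallskip
\emph{Step 3: counting letters.} The surface $S'_T$ contains an embedded disk of radius
$\epsilon$. Let $B$ be the concentric disk of radius $\epsilon/2$. It contains
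$(\pi\epsilon^2/4+o(1))N'$ crossings of $\gamma'$ with $\CC$, that is, letters of $\gamma'$. No
closed geodesic of length less than $\epsilon$ meets $B$.

The curve $\gamma$ has $o(N/T)$ passes through big cylinders that are long at $T$. Cut the rest
of $\gamma$ into \emph{blocks} of length $T$, with leftover arcs of total length $o(N)$. Fix
$\eta>0$. Almost every vertical leaf in a piece avoids the punctures. So by
Lemma~\ref{lem:limit} the blocks lie in fixed compact parts of the pieces, apart from exceptional
ones of total length at most $\eta N$.

Lift this subdivision to $\tilde\gamma$. The word of $\gamma'$ arises by cancellation from the
reduced words of the lifted arcs. Hence it is a concatenation of subwords, possibly empty, one
from each of these reduced words. We count how many letters in $B$ each kind of arc contributes.

Lifts of leftover arcs and of exceptional blocks contribute at most $(c_n\eta+o(1))N$ letters, by
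\eqref{eq:lift}.

A lifted block in a covering $\tilde Y$ that is not full contributes $o(T)$ letters, by
\eqref{eq:zero}. This is uniform by compactness, so the total is $o(N)$.

At most $MN/T$ lifted blocks lie in full coverings. By \eqref{eq:expansion} each has spherical
length at most $c\lambda^{-n}T$. Disjoint edges have positive distance. So by \eqref{eq:three},
applied to $\gamma'$, each contributes at most $c\lambda^{-n}T+3$ letters. The total is at most
$(cM\lambda^{-n}+o(1))N$.

Finally consider a pass through $C$. It is homotopic to a power of $\delta_C^{\,D}$, followed by a
horizontal segment and a vertical segment of length at most $Db_C=o(T)$. The degrees of the lifts
of $\delta_C$ are powers of $d$, so all lifts of $\delta_C^{\,D}$ are closed. Therefore the subword
contributed by a lifted pass has period $o(T)$, after deleting $o(T)$ letters at its ends. There
are $o(N/T)$ such subwords, so those of length at most $2T/\epsilon$ contribute $o(N)$ letters. By
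Lemma~\ref{lem:run}, all but $o(T)$ letters of a longer one lie on closed geodesics whose length
in $S'_T$ is at most $\epsilon/2+o(1)$. These letters are not in $B$. So the lifted passes
contribute $o(N)$ letters in $B$.

Altogether $(\pi\epsilon^2/4)\lim N'/N\leq cM\lambda^{-n}+c_n\eta$. Now let $\eta\to0$.
\end{proof}

\section{Tame families}\label{sec:tame}

For a tame family we replace the length $N$ by a comparable quantity that does not increase under
pullback.

A \emph{layer} with ends $T\ll T^*$ is a sum $w=\sum t_C\,\delta_C$ over a non-empty set of big
cylinders with $b_C\asymp T$ and $N/a_C\asymp T^*$. It is \emph{complete} if all such cylinders are
used. By Lemma~\ref{lem:big} a layer is a weighted multicurve. All its weights are $\asymp T^*/T$.

A \emph{chain} is a sequence of layers $w_1,\dots,w_l$, where $w_j$ has ends $T_{j-1},T_j$ and
$1=T_0\ll T_1\ll\dots\ll T_l=N$. Following \cite{BDP}, we group the layers in pairs according to
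the parity of $l$. The \emph{value} of the chain is
\[
 V(w_1,\dots,w_l)=
 \begin{cases}
  \Theta(w_1,w_2)\,\Theta(w_3,w_4)\cdots\Theta(w_{l-1},w_l), & l\text{ even},\\
  E(w_1)\,\Theta(w_2,w_3)\cdots\Theta(w_{l-1},w_l), & l\text{ odd}.
 \end{cases}
\]
The curves of $w_1$ have bounded length, so they are constant, and $E(w_1)\asymp T_1$. By
Lemma~\ref{lem:big}(3), $\Theta(w_j,w_{j+1})$ is either $0$ or $\asymp T_{j+1}/T_{j-1}$. Hence
$V=0$ or $V\asymp N$.

\begin{lemma}\label{lem:tame}
A tame family has finitely many thick classes and finitely many big cylinders. It has a chain with
$V\asymp N$.
\end{lemma}

\begin{proof}
For each $\epsilon>0$, only finitely many classes contain a scale with $\lim r\geq\epsilon$. So there
are countably many thick classes. Between any two scales $T\ll T^*$ lie the uncountably many classes
of $T^{1-x}(T^*)^x$, $0<x<1$, and hence a scale that is not thick.

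Suppose there are infinitely many thick classes. Among the open intervals of classes that contain
infinitely many thick ones, choose one for which the set $\mathcal S$ of big cylinders that are long
throughout the interval is as large as possible. This can be done since $\#\mathcal S\leq k$. The
interval contains a thick scale, so $\mathcal S$ has total relative area $1-\theta<1$.

Cut the interval at the finitely many classes containing a scale with $\lim r\geq\theta/(2k)$. One of
the resulting open subintervals contains infinitely many thick classes. Choose a scale in it that is
not thick. By Lemma~\ref{lem:limit}, some big cylinder $C\notin\mathcal S$ of relative area at least
$\theta/k$ is long at this scale. At its ends $\lim r\geq\theta/(2k)$, so $C$ is long throughout the
subinterval. This contradicts the choice of the interval.

So there are finitely many thick classes. The ends of big cylinders are thick, so by
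Lemma~\ref{lem:big}(2) there are finitely many big cylinders.

Let $1=U_0\ll\dots\ll U_m=N$ represent the thick classes together with those of $1$ and $N$. For each
$j$, the big cylinders that are long between $U_{j-1}$ and $U_j$ fill $S$ up to area $o(N)$. So we can
choose one of them, $C_j$, for each $j$, such that $C_1,\dots,C_m$ have a common point. If
$C_j\neq C_{j+1}$, then by Lemma~\ref{lem:big}(2) both have an end at $U_j$, and their middle
geodesics have positive intersection number. After repetitions are deleted, the layers
$t_{C_j}\delta_{C_j}$ form a chain with $V\neq0$.
\end{proof}

For a tame family we can therefore define
\[
 \psi=\max_{\text{chains}}\ \lim V/N\ \in(0,\infty).
\]

\begin{lemma}\label{lem:transport}
Let the family $\gamma$ be tame and $N'\asymp N$. If $w'$ is a layer of $\gamma'$, then $\gamma$ has a
layer with the same ends, and the complete one, $w$, satisfies $w'\leq(1+o(1))F^*w$.
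\end{lemma}

\begin{proof}
Take a cylinder of $w'$, with data $\delta',a',b',t'$. By Lemma~\ref{lem:tame} there is a scale $T$ with
$b'\ll T\ll N/a'$, such that $\gamma$ has no thick scale $U$ with $b'\ll U\lesssim T$. The big cylinders
of $\gamma$ that are long at $T$ are disjoint and fill $S$ up to area $o(N)$. Let $u=\sum t_C\delta_C$ be
the sum over these cylinders.

For each of them let $n_C$ be the largest multiple of $D$ with $n_C\leq t_C-1$. A suitable power
$\pm n_C$ of the Dehn twist about $\delta_C$ removes $n_C$ periods from every pass through $C$. So
$\gamma=\tau(\gamma_0)$, where $\tau$ is a product of such powers and
\[
 N(\gamma_0)\leq N-\sum a_Cb_Cn_C=o(N).
\]
Since $D$ divides each $n_C$, the map $\tau$ lifts by $F$ to a product of twists about the preimages
$\tilde\delta$ of the curves $\delta_C$, with exponents $\pm n_C/\deg\tilde\delta$. Therefore $\gamma'$ is
obtained from $\gamma_0'=F^{-1}(\gamma_0)$ by twisting $m_\delta$ times about each curve $\delta$ of $F^*u$,
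where $|m_\delta|$ is at most the weight of $\delta$ in $F^*u$. Put $m_\delta=0$ for all other curves. By
\eqref{eq:lift}, $N(\gamma_0')=o(N)$. If $\delta$ is a preimage of $\delta_C$, then
\begin{equation}\label{eq:parent}
 N(\delta)\lesssim b_C\ll T,\qquad
 i(\gamma'_0,\delta)=i(\gamma',\delta)\leq Da_C\ll N/T .
\end{equation}

The word of $\gamma'$ arises from that of $\gamma_0'$ by inserting $\delta^{\pm m_\delta}$ at each crossing
with each $\delta$, and then cancelling. So apart from $o(N)$ letters it consists of disjoint subwords of
these powers. For each $\delta$ there are at most $i(\gamma',\delta)$ such subwords, of length at most
$|m_\delta|N(\delta)$ each.

Compare these subwords with the $a'$ passes through the given cylinder. These are two systems of $o(N/T)$
disjoint arcs of $\gamma'$, so $o(N/T)$ pairs overlap. By the theorem of Fine and Wilf \cite{FW}, a word of
length $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$. The word of an essential curve is not a proper
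power. So for $\delta\neq\delta'$ each overlap has length at most $b'+N(\delta)=o(T)$. The total length of
the passes therefore satisfies
\[
 a'b't'\leq i(\gamma',\delta')\,|m_{\delta'}|\,b'+o(N).
\]
Since $i(\gamma',\delta')=a'$ and $a'b't'\asymp N$, we get $t'\leq(1+o(1))|m_{\delta'}|$. That is,
$t'\delta'\leq(1+o(1))F^*u$.

Let $C$ be a cylinder of $u$ such that $\delta_C$ has a preimage isotopic to $\delta'$. By
\eqref{eq:parent}, $b'\lesssim b_C\ll T$ and $a'\lesssim a_C$. As $b_C$ is thick, the choice of $T$ gives
$b_C\asymp b'$. So either $a_C\asymp a'$, and $C$ has the same ends as $w'$, or
$t_C\asymp N/(a_Cb_C)=o(t')$. Cylinders of the second kind can be absorbed in the error term. This gives
$t'\delta'\leq(1+o(1))F^*w$. The curves of $w'$ are distinct, so the lemma follows.
\end{proof}

\begin{prop}\label{prop:tame}
Let the family $\gamma$ be tame. There is $n_0$ with the following property. If
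$\gamma'=\sigma^n(\gamma)$ is tame and $N'\asymp N$, then
\[
 \psi'\cdot\lim N'/N\leq\psi ,
\]
and the inequality is strict if $n\geq n_0$.
\end{prop}

\begin{proof}
Let $w_1',\dots,w_l'$ be a chain of $\gamma'$ that realizes $\psi'$. Lemma~\ref{lem:transport} gives a chain
$w_1,\dots,w_l$ of $\gamma$ with
\[
 V(w'_1,\dots,w'_l)\leq(1+o(1))\,V(F^*w_1,\dots,F^*w_l).
\]
By Lemmas~\ref{lem:E} and~\ref{lem:Theta}, applying $F^*$ increases no factor of $V$. This proves the
inequality.

There are finitely many chains of $\gamma$. So it remains to show, for each one with $V\neq0$ and for all
large $n$, that $F^*$ multiplies the first factor by a ratio whose limit is less than $1$. Note that
$w_1/|w_1|$ converges to a fixed weighted multicurve $\bar w$, with the same curves and with positive
weights.

If $l$ is odd, the limit of the ratio is $E(F^*\bar w)/E(\bar w)$. This tends to $0$ as $n\to\infty$, by
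Lemma~\ref{lem:E}.

Let $l$ be even, and fix $n$. The intersection numbers between the curves of $w_1$ and $w_2$ are bounded. So
are the intersection numbers and degrees of their preimages. All these integers are therefore constant. The
weights of $w_2/|w_2|$ converge to positive limits. Hence the limit of the ratio equals
$\Theta(F^*\bar w,F^*\bar u)/\Theta(\bar w,\bar u)$, where $\bar u$ consists of the curves of $w_2$ at one
suitable index, with the limit weights. By Lemma~\ref{lem:Theta} this is less than $1$ as soon as
$M|F^*\bar w|$ is less than the smallest weight of $\bar w$. By Lemma~\ref{lem:E} that holds for all
large~$n$.
\end{proof}

\section{Unmating an iterate}\label{sec:unmating}

\begin{theorem}\label{thm:finite}
Let $f$ be a postcritically finite rational map that satisfies $(*)$. Then every orbit of
$\sigma\colon\EC\to\EC$ is eventually periodic, and $\sigma$ has finitely many periodic points. These are
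exactly the equators of the iterates of $f$.
\end{theorem}

\begin{proof}
An equator of $f^n$ is fixed by $\sigma^n$. Conversely, if $\sigma^n(\gamma)=\gamma$, then pulling back by
$f^n$ preserves or exchanges the two orientations of $\gamma$. So $\gamma$ is an equator of $f^{2n}$. This
proves the last statement. If $k\leq3$ then $\EC$ is finite, so we assume $k\geq4$.

\smallskip
Suppose that $\sigma$ has an infinite orbit or infinitely many cycles. Let $\mu_j$ be the uniform probability
measure on the first $j$ points of this orbit, or on the $j$-th cycle. Put
\[
 \Delta(\gamma)=\log N(\sigma(\gamma))-\log N(\gamma).
\]
By \eqref{eq:lift} this function is bounded above. The sums telescope, so
$\liminf\int\Delta\,d\mu_j\geq0$.

Let $\beta\EC$ be the compact space of ultrafilters on $\EC$. Both $\sigma$ and $\Delta$ extend continuously
to it, where $\Delta$ may take the value $-\infty$. Let $\mu$ be a weak$^*$ cluster point of the $\mu_j$. It
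is a $\sigma$-invariant Borel probability measure with $\int\Delta\,d\mu\geq0$. In particular $\Delta$ is
integrable. Each point of $\EC$ is isolated and its $\mu_j$-mass tends to $0$, so $\mu(\EC)=0$. Every
$\omega\in\beta\EC\setminus\EC$ makes the curves $\gamma\in\EC$, indexed by themselves, into a family. The
ultrafilter $\sigma^n(\omega)$ describes the curves $\gamma'=\sigma^n(\gamma)$, and
\[
 \Delta_n(\omega):=\sum_{j<n}\Delta(\sigma^j(\omega))=\log\lim_\omega N'/N .
\]

The set $W_\epsilon$ of $\epsilon$-wild ultrafilters is closed, so the tame ones form a Borel set. We check
that $\psi$ is a Borel function on it. Fix $x>0$. For integers $m,L$ let $B_{m,L}$ be the set of
$\gamma\in\EC$ for which there are $l\leq m$, numbers $1=T_0<\dots<T_l=N$ with $T_j\geq LT_{j-1}$, and
non-zero weighted multicurves $w_j=\sum t_C\delta_C$ with the following properties. Each cylinder in $w_j$
has area at least $N/m$, the numbers $b_C$ and $N/a_C$ are within a factor $m$ of $T_{j-1}$ and $T_j$, and
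$V(w_1,\dots,w_l)\geq(x+1/m)N$. By a diagonal choice, $\psi(\omega)>x$ if and only if there is $m$ such that
$B_{m,L}\in\omega$ for all $L$. This is a Borel condition.

\smallskip
By Birkhoff's theorem $\bar\Delta=\lim\Delta_n/n$ exists almost everywhere, and the invariant set
$X=\{\bar\Delta\geq0\}$ has positive measure. By Poincar\'e recurrence, almost every $\omega\in W_\epsilon$
returns to $W_\epsilon$ infinitely often. For such $\omega$, Proposition~\ref{prop:wild} gives
$\bar\Delta(\omega)\leq-\log\lambda<0$. So almost every $\omega\in X$ is tame, together with its whole
forward orbit.

Proposition~\ref{prop:tame} now shows that
\[
 g:=\log\psi-\log\psi\circ\sigma-\Delta\geq0
\]
almost everywhere on $X$, and that for almost every $\omega\in X$ and all large $n$
\begin{equation}\label{eq:sum}
 \sum_{j<n}g(\sigma^j(\omega))
 =\log\psi(\omega)-\log\psi(\sigma^n(\omega))-\Delta_n(\omega)>0 .
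\end{equation}
By Poincar\'e recurrence, $\psi(\sigma^n(\omega))$ is bounded away from $0$ along a sequence $n\to\infty$.
Divide \eqref{eq:sum} by $n$ and pass to the limit along this sequence. The Birkhoff average of the
non-negative function $g$ is then at most $-\bar\Delta(\omega)\leq0$. Hence $g=0$ almost everywhere on $X$.
This contradicts \eqref{eq:sum}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $f$ be a postcritically finite bicritical rational map of degree $d\geq3$. If both critical orbits end in
the same superattracting cycle, of length $p$, and the phase difference has odd order in $\Z/p\Z$, then no
iterate of $f$ arises as a mating. In every other case some iterate of $f$ arises as a mating.
\end{theorem}

\begin{proof}
In the exceptional case $f$ is hyperbolic, and $\EC=\emptyset$ by Lemma~\ref{lem:nonempty}. So no iterate has
an equator, and by Theorem~\ref{thm:known}(2) no iterate arises as a mating.

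If $f$ has no periodic critical point, its Julia set is $\CDach$, and Theorem~\ref{thm:known}(1) applies.

In the remaining cases $(*)$ holds, and the critical orbits are disjoint or the phase difference has even
order. So $\EC\neq\emptyset$ by Lemma~\ref{lem:nonempty}. By Theorem~\ref{thm:finite} some iterate has an
equator. By Proposition~\ref{prop:equator} this iterate arises as a mating.
\end{proof}

The last paragraph of this proof also gives the following.

\begin{theorem}\label{thm:quadratic}
Let $f$ be a quadratic rational map whose critical points lie on two different cycles, one of which has
length at most $3$. Then some iterate of $f$ arises as a mating.
\end{theorem}

\begin{example}
Wittner's map is $(z^2+a)/(z^2+b)$ with $a\approx-1.3812$ and $b\approx-0.3881$. Its critical points $0$ and
$\infty$ have periods $4$ and $3$. Its Julia set is a Sierpi\'nski carpet, and it is not a mating; see
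\cite{Wittner}, \cite{MiQuadratic} and \cite[Example 3.1]{Jung}. By Theorem~\ref{thm:finite}, every curve
that separates the two cycles becomes an equator of an iterate after finitely many pullbacks.
\end{example}

\begin{example}
For $1-1/z^d$ the critical points lie on the cycle $0\mapsto\infty\mapsto1\mapsto0$. The phase difference has
order $3$, so no iterate is a mating, in agreement with \cite[Theorem 4.8]{MeUnmating}. For $1/z^d$ the phase
difference has order $2$, and the unit circle is an equator of the second iterate. Maps for which $f$ itself
exchanges the two sides of such a curve are studied as \emph{anti-matings}, see \cite{Timorin}.
\end{example}

\section{Open questions}\label{sec:open}

Does Theorem~\ref{thm:main} hold for all quadratic maps? The parity condition is still necessary. The
restriction on the cycles in $(*)$ was used only to bound the number of neutral steps in
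Lemma~\ref{lem:poles}. For two long cycles that argument does not apply.

\smallskip
Our proof does not say which iterate is a mating. Is there a good bound in terms of $d$ and $\#\post(f)$?

\smallskip
Let $f$ be an arbitrary hyperbolic postcritically finite rational map, and suppose that all iterated
preimages of some curve are connected. Must an iterate of $f$ arise as a mating?

\end{document}
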